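\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tm}{\tilde m}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Div}{div}

\title{Convexity of the Random Transposition Walk and Its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we consider the law of the random transposition walk on $S_n$ as a function of the cycle type. Adapting the second-difference method of Yang--Zhang, we prove that from time $n-1$ on, this function is strictly convex under moving a point from one cycle to another. The second differences turn out to be integrals over effective cycles in the Hilbert scheme of points of the plane. As an application, we find least likely permutations of each sign at every time, which settles the conjecture that the $n$-cycles are least likely. We also prove that the likelihood order of the walk without holding stabilizes at time $(\frac12+o(1))n\log n$. The previous bound was of order $n^2$.
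\end{abstract}

\section{Introduction}
\subsection{Background}
Fix $n\geq5$ and a holding probability $\alpha\in[0,1)$. The random transposition walk on $S_n$ starts at the identity. At each step it stays in place with probability $\alpha$, and otherwise it is multiplied by a uniform transposition. We write $P_k(\mu)$ for the probability that it is at a given permutation of cycle type $\mu$ after $k$ steps. For $\alpha=1/n$, Diaconis--Shahshahani \cite{DS81} showed that the walk mixes at time $\frac12n\log n$, and Teyssier \cite{Tey20} found its limit profile. For $\alpha=0$, the integer $\binom n2^kP_k(\mu)$ counts the factorizations of a permutation into $k$ transpositions. Up to normalization it is a disconnected Hurwitz number, and so a coefficient of a tau function \cite{Oko00}. See \cite{ALR26,LT26} for recent work on Hurwitz numbers of large genus.

Mixing results do not say which of two given permutations is the more likely. This question of the \emph{likelihood order} goes back to unpublished work of Diaconis and Isaacs and was studied by Bernstein \cite{Ber18}. She records the conjecture that the $n$-cycles are the least likely elements of the walk. Since the walk without holding alternates between even and odd permutations, in that case the conjecture compares permutations of the same sign. Least likely elements are of interest because they determine the separation distance
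\[
\operatorname{sep}(k)=1-n!\min_\mu P_k(\mu).
\]
Bernstein answered the conjecture for large times. She showed that after order $n^2$ steps the likelihood order stabilizes, and that up to parity it is then the cycle lexicographic order defined below. Separation has also been studied through strong stationary times \cite{Mat88,Whi19}. The difficulty at earlier times is that $P_k(\mu)-P_k(\mu')$ is a character sum with heavy cancellation.

Recently, Yang--Zhang \cite{YZ26} proved extremal bounds and lexicographic monotonicity for Br\'ezin--Gross--Witten correlators. They express the second difference in two entries as a sum of terms of one sign, and then insert the remaining entries. Transfers give Schur-concavity. Partitions that are incomparable in the dominance order are handled by measuring both against an auxiliary partition. We follow this plan for the transposition walk. The sign in \cite{YZ26} comes from BKP and KdV identities, which do not apply here. We obtain it from the Hilbert scheme of points, using its connection with symmetric functions due to Nakajima \cite{Nak99,Nak16} and Vasserot \cite{Vas01}.

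\subsection{Main results and organization}
Our first result is that the transition probabilities are strictly convex.

\begin{theorem}\label{thm:convex}
Let $k\geq n-1$, and let $(a,b,\nu)$ be a partition of $n$ with $a,b\geq2$ and $P_k(a,b,\nu)>0$. Then
\begin{equation}
P_k(a+1,b-1,\nu)+P_k(a-1,b+1,\nu)>2P_k(a,b,\nu).
\end{equation}
\end{theorem}

The first application identifies least likely permutations at all times.

\begin{theorem}\label{thm:bound}
For $k\geq n-1$, the function $P_k$ is strictly Schur-convex on the partitions of any fixed length, unless it vanishes on them. For every $k\geq0$ and every $\mu$,
\begin{equation}\label{eq:bound}
P_k(\mu)\geq\begin{cases}P_k(n),&\text{if $\mu$ has an odd number of parts},\\
P_k(\lceil n/2\rceil,\lfloor n/2\rfloor),&\text{if $\mu$ has an even number of parts}.\end{cases}
\end{equation}
If $\alpha\geq1/2$, then $P_k(\mu)\geq P_k(n)$ for all $k$ and $\mu$, and
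\begin{equation}\label{eq:sep}
\operatorname{sep}(k)=\sum_{j=1}^{n-1}(-1)^{j-1}\binom{n-1}{j}\Big(1-\frac{2(1-\alpha)j}{n-1}\Big)^k.
\end{equation}
\end{theorem}

Thus the conjecture holds among permutations of the same sign for every $\alpha$, and among all permutations for $\alpha\geq1/2$. The restriction on the sign is necessary for $\alpha\leq1/5$; see Remark~\ref{rem:sign}.

The second application concerns the full likelihood order. In the \emph{cycle lexicographic order}, $\mu\succ\mu'$ means that $\mu$ has more parts equal to $i$ than $\mu'$, where $i$ is the smallest integer whose multiplicities in $\mu$ and $\mu'$ differ. For $\alpha=0$, let $k_n$ be the least integer such that $\mu\succ\mu'$ implies $P_k(\mu)>P_k(\mu')$ whenever $k\geq k_n$ and both cycle types have sign $(-1)^k$.

\begin{theorem}\label{thm:lex}
As $n\to\infty$,
\begin{equation}
\tfrac12n(\log n+\log\log n)-O(n)\leq k_n\leq\big(\tfrac12+o(1)\big)n\log n.
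\end{equation}
\end{theorem}

We do not determine the second-order term of $k_n$, nor the stabilization time of the walks with holding.

In \S\ref{sec:prelim} we collect facts on symmetric functions and Hilbert schemes. In \S\ref{sec:convex} we compute the second differences and prove Theorem~\ref{thm:convex}. Theorems~\ref{thm:bound} and~\ref{thm:lex} are proved in \S\ref{sec:schur} and \S\ref{sec:lex}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Partitions and symmetric functions}
We follow \cite{Mac95}. Partitions have positive parts, which we may list in any order. We write $l(\lambda)$ for the length, $H(\lambda)$ for the product of the hook lengths, and $\trianglerighteq$ for the dominance order. Put $C=\binom n2$. With the parts in decreasing order, the content sum of a partition of $n$ is
\[
c(\lambda)=\sum_i\binom{\lambda_i}2-\sum_i(i-1)\lambda_i\in[-C,C].
\]
The second sum decreases along the dominance order. Hence
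\begin{equation}\label{eq:content}
c(\lambda)-c(\mu)\geq\tfrac12\sum_i(\lambda_i^2-\mu_i^2)>0\qquad\text{if }\lambda\triangleright\mu.
\end{equation}

Let $p_\lambda,m_\lambda,h_\lambda,s_\lambda$ be the usual bases of symmetric functions. Recall that $m_\lambda-s_\lambda$ is a combination of the $s_\mu$ with $\mu\triangleleft\lambda$. Let $\tm_\lambda=\sum x_{i_1}^{\lambda_1}\cdots x_{i_l}^{\lambda_l}$, summed over tuples of distinct indices. It is a positive multiple of $m_\lambda$, and
\begin{equation}\label{eq:pm}
p_\mu=\sum_\pi\tm_{\lambda(\pi)}.
\end{equation}
Here $\pi$ runs over the set partitions of the parts of $\mu$, and its \emph{type} $\lambda(\pi)$ lists the sums of the blocks. In particular, if $\mu'$ is obtained by merging parts of $\mu$, then $p_\mu-p_{\mu'}$ is a nonnegative combination of the $m_\lambda$.

\subsection{The transition probabilities}
For a symmetric function $f$ of degree $n$, and with $x_+=\max(x,0)$, define
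\[
L_t(f)=\sum_\lambda\frac{\langle f,s_\lambda\rangle}{H(\lambda)}e^{tc(\lambda)},\qquad
W_{k,z}(f)=\sum_\lambda\frac{\langle f,s_\lambda\rangle}{H(\lambda)}(c(\lambda)+z)_+^k .
\]
By the Frobenius formula, $L_t(p_\mu)$ is the exponential generating function for factorizations of a permutation of type $\mu$ into transpositions. Put $A=\alpha C/(1-\alpha)$. The same formula gives
\begin{equation}\label{eq:frob}
(A+C)^kP_k(\mu)=\sum_\lambda\frac{\langle p_\mu,s_\lambda\rangle}{H(\lambda)}(c(\lambda)+A)^k.
\end{equation}
Transposing $\lambda$ negates $c(\lambda)$ and multiplies $\langle p_\mu,s_\lambda\rangle$ by $(-1)^{n-l(\mu)}$. We do this in the terms with $c(\lambda)+A<0$. For $k\geq2$ we get
\begin{equation}\label{eq:PW}
(A+C)^kP_k(\mu)=\begin{cases}W_{k,A}(p_\mu)+W_{k,-A}(p_\mu),&k\equiv n-l(\mu)\bmod 2,\\[2pt]
W_{k,A}(p_\mu)-W_{k,-A}(p_\mu)=k\int_{-A}^AW_{k-1,z}(p_\mu)\dd z,&\text{otherwise}.\end{cases}
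\end{equation}

\subsection{Hilbert schemes of points}\label{sec:hilb}
Let $\mathcal H_n$ be the Hilbert scheme of $n$ points in $\CC^2$. It is smooth of dimension $2n$. Let $\Sigma$ be the $x$-axis. We denote by $\mathcal A_n$ and $\mathcal B_n$ the loci of schemes supported on $\Sigma$ and at the origin, respectively. A scheme is \emph{curvilinear} if its embedding dimension is at most one at every point. This is an open condition.

The torus $\TT=\CC^*$ acts so that $x$ has degree $1$ and $y$ has degree $-1$. Its fixed points are the monomial ideals $I_\lambda$, where the quotient by $I_\lambda$ has basis $x^{i-1}y^{j-1}$, $1\leq j\leq\lambda_i$. Normalize the equivariant parameter $u$ by $[0]=u[\Sigma]$. By localization \cite{Bri97}, a $\TT$-equivariant Chow class $V$ of dimension $d$ on $\mathcal A_n$ can be written as $u^{-d}\sum_\lambda e_\lambda(V)[I_\lambda]$ with $e_\lambda(V)\in\mathbb Q$. We put
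\[
\ch V=\sum_\lambda e_\lambda(V)H(\lambda)s_\lambda .
\]
If $V$ is an invariant subvariety and $g\neq0$ is a regular function of degree $1$ on it, then $[\Div g]=u[V]$. Thus
\begin{equation}\label{eq:cut}
\ch(\Div g)=\ch V.
\end{equation}

We use the following two known results.

\begin{theorem}[Brian\c con \cite{Bri77}, Iarrobino \cite{Iar77}]\label{thm:BI}
The variety $\mathcal B_n$ is irreducible of dimension $n-1$, and its general member is curvilinear. Let $T$ be the Hilbert function of a member of $\mathcal B_n$. Let $d$ be the least index with $T_d\leq d$, and put $\delta_i=T_{i-1}-T_i$. Then the members with Hilbert function $T$ form an irreducible locally closed set of dimension $n-\sum_{i\geq d}\delta_i(\delta_i+1)/2$.
\end{theorem}

Let $Y_\lambda$ be the closure of the set of schemes with lengths $\lambda_1,\lambda_2,\dots$ at distinct points of $\Sigma$. These varieties have dimension $n$ and are the components of $\mathcal A_n$. Let $Q\subset\mathcal H_n\times\mathcal H_{n+m}\times\CC^2$ be the closure of the set of triples $(Z,Z\sqcup Z',P)$, where $Z'$ has length $m$ and is supported at $P\notin Z$. Let $Q_0$ be the divisor $y(P)=0$ in $Q$.

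\begin{theorem}[Nakajima {\cite[Chapter 9]{Nak99}}, \cite{Nak16}; Vasserot \cite{Vas01}]\label{thm:NV}
We have $\ch Y_\lambda=m_\lambda$. For every equivariant class $V$ on $\mathcal A_n$,
\[
\ch\big(\pr_{2*}([Q_0]\cdot\pr_1^*V)\big)=p_m\ch V.
\]
\end{theorem}

\section{Convexity of the transition probabilities}\label{sec:convex}
In this section, we show that the second differences of the power sums come from effective cycles, and we deduce Theorem~\ref{thm:convex}.

\subsection{Positivity on effective cycles}
For an invariant cycle $V$ of dimension $d\geq2$ on $\mathcal A_n$, define
\[
\rho_V(r)=\sum_\lambda e_\lambda(V)\frac{(c(\lambda)-r)_+^{d-1}}{(d-1)!}.
\]
Then $W_{d-1,z}(\ch V)=(d-1)!\,\rho_V(-z)$. For $t>0$ and $k\geq d$, termwise integration gives
\begin{equation}\label{eq:DH}
L_t(\ch V)=t^d\int_{\mathbb R}e^{tr}\rho_V(r)\dd r,\qquad
W_{k,z}(\ch V)=\frac{k!}{(k-d)!}\int_{-z}^\infty(r+z)^{k-d}\rho_V(r)\dd r.
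\end{equation}
The function $\rho_V$ is the Duistermaat--Heckman density of $V$. Its basic properties are standard for projective varieties, and we explain why they hold here.

\begin{proposition}\label{prop:DH}
If $V$ is an irreducible invariant subvariety, then $\rho_V\geq0$. The set where $\rho_V>0$ is a nonempty interval, on which $\rho_V^{1/(d-1)}$ is concave.
\end{proposition}
\begin{proof}
The determinant $\mathcal O(1)$ of the tautological bundle is ample, and its fiber at $I_\lambda$ has degree $-c(\lambda)$. The variety $V$ is projective over $\operatorname{Sym}^n\Sigma$, whose coordinate ring is positively graded. So $R=\bigoplus_{m\geq0}H^0(V,\mathcal O(m))$ is a finitely generated domain, and the part $R_{m,j}$ of $\TT$-degree $j$ in its $m$-th summand is finite-dimensional. For large $m$, the Lefschetz formula \cite{Tho92} reads
\[
\sum_j\dim R_{m,j}\,\zeta^j=\sum_\lambda\zeta^{-mc(\lambda)}\chi_\lambda(\zeta).
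\]
Here the rational functions $\chi_\lambda$ do not depend on $m$, and $\epsilon^d\chi_\lambda(e^{-\epsilon})\to e_\lambda(V)$ as $\epsilon\to0$. Take $\zeta=e^{-t/m}$. We see that the Laplace transforms of the positive measures $m^{-d}\sum_j\dim R_{m,j}\,\delta_{-j/m}$ tend to $t^{-d}L_t(\ch V)$. By \eqref{eq:DH} these measures converge vaguely to $\rho_V(r)\dd r$. Hence $\rho_V\geq0$.

For large $M$, the ring $\bigoplus_{j\leq Mm}R_{m,j}$ defines a polarized projective $\TT$-variety of dimension $d$. By Okounkov's theorem \cite{Oko96}, its asymptotic weight distribution is the image of Lebesgue measure on a $d$-dimensional convex body under a linear function. This distribution is the restriction of $\rho_V(r)\dd r$ to $r\geq-M$. The Brunn--Minkowski inequality gives the remaining assertions.
\end{proof}

\begin{corollary}\label{cor:m}
We have $W_{k,z}(m_\lambda)\geq0$ for all $k\geq n-2$ and all $z$. The inequality is strict if $k\geq n$ and $c(\lambda)+z>0$.
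\end{corollary}
\begin{proof}
Apply \eqref{eq:cut} to $Y_\lambda$ and the sum of the $x$-coordinates of the $n$ points. This represents $m_\lambda$ by an effective cycle of dimension $n-1$, which gives the first claim. By triangularity and \eqref{eq:content}, $\rho_{Y_\lambda}$ vanishes above $c(\lambda)$ and is positive just below it. This gives the second claim.
\end{proof}

\subsection{Computation of the second differences for two cycles}
For $a,b\geq2$, set
\[
K_{a,b}=p_{a+1}p_{b-1}+p_{a-1}p_{b+1}-2p_ap_b.
\]
In this subsection $n=a+b\geq4$, and we identify $K_{a,b}$ with a divisor in $\mathcal B_n$.

We use the chart $U\cong\CC^{2n}$ of $\mathcal H_n$ that consists of the ideals $(f(x),y-g(x))$, with $f$ monic of degree $n$ and $\deg g<n$. Let $Z_1\subset\mathcal B_n$ be the closure of the set of curvilinear schemes tangent to $\Sigma$. In the chart, this set is given by $f=x^n$ and $x^2\mid g$.

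In Theorem~\ref{thm:BI} we have $\sum_{i\geq d}\delta_i=d$. So a non-curvilinear stratum has dimension at most $n-2$, with equality exactly for the Hilbert functions
\[
(1,\underbrace{2,\dots,2}_{j-1},\underbrace{1,\dots,1}_{n-2j+1}),\qquad 2\leq j\leq n/2.
\]
Let $Z_j$ be the closure of this stratum. It contains the ideals $(vw,v^j+w^{n-j})$ for all linear coordinates $v,w$. These ideals are familiar from Hilbert schemes of nodal curves \cite{Ran05}.

\begin{proposition}\label{prop:two}
We have $K_{a,b}=\ch Z_{\min(a,b)}$ if $a\neq b$, and $K_{a,a}=2\ch Z_a$.
\end{proposition}
\begin{proof}
For $1\leq a\leq n-1$ and $\xi\neq0$, let $B_a(\xi)$ be the variety of schemes with length $a$ at $(\xi,0)$ and length $n-a$ at the origin. Let $V_a$ be the closure of $\bigcup_\xi B_a(\xi)$. Translation gives a proper equivariant map $\Sigma\times V_a\to Y_{(a,n-a)}$. It has degree two if $n=2a$ and degree one otherwise. Hence $\ch V_a=\tm_{a,n-a}$. The function $\xi$ is regular of degree $1$ on $V_a$. By \eqref{eq:cut}, the effective $(n-2)$-cycle $D_a=\Div\xi$ on $\mathcal B_n$ satisfies
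\[
\ch D_a=p_ap_{n-a}-p_n.
\]
Every scheme in $D_a$ contains a subscheme of $\Sigma$ of length two. If it is curvilinear, it therefore lies in $Z_1$. So $D_a=\sum_jM_{a,j}Z_j$ with integers $M_{a,j}\geq0$. We shall prove that
\begin{equation}\label{eq:mult}
M_{a,1}=1,\qquad M_{a,j}=(j-a)_++(a+j-n)_+\quad(j\geq2).
\end{equation}
The proposition follows by taking the second difference in $a$.

\textbf{Computation of $M_{a,1}$.} In the chart $U$, the variety $B_a(\xi)$ is the affine space
\begin{equation}\label{eq:chart}
f=(x-\xi)^ax^{n-a},\qquad x(x-\xi)\mid g.
\end{equation}
As $\xi\to0$, it tends to $Z_1\cap U$ with multiplicity one.

\textbf{A test family.} Fix $2\leq j\leq n/2$, and put $j'=n-j$, $v=x$ and $w=2x+y$. In the coordinates $(v,w)$, the line $\Sigma$ has direction $(1,2)$. The equations
\begin{equation}\label{eq:family}
vw=\epsilon,\qquad v^j+w^{j'}+b_0+\sum_{0<i<j}b_iv^i+\sum_{0<i<j'}b_{-i}w^i=0
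\end{equation}
define a flat family of schemes of length $n$. Together with the translations of the plane, it gives a morphism $\phi:\CC^{n+2}\to\mathcal H_n$ with $\phi(0)\in Z_j$. For $\epsilon\neq0$ we eliminate $w=\epsilon/v$. The scheme then lies in $U$ and is cut out on the hyperbola by a monic polynomial in $v$ of degree $n$. Its constant term is $\epsilon^{j'}$, and its other coefficients are the $b_i$, up to powers of $\epsilon$.

We claim that $0$ is isolated in $\phi^{-1}(\bigcup_iZ_i)$. If $\epsilon=0$, the scheme \eqref{eq:family} is supported at one point only when all $b_i$ vanish, and then the translation must vanish too. If $\epsilon\neq0$, the scheme is curvilinear. Suppose that it is supported at one point $(v_0,w_0)$ and is tangent to the direction of $\Sigma$. Then $\epsilon=-2v_0^2$ and $\epsilon^{j'}=(-v_0)^n$. So $|v_0|^{j'-j}=2^{-j'}$, which is impossible for small $\epsilon$. This proves the claim.

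Let $N_i$ be the local intersection number of $\phi$ with $Z_i$ at $0$. It is positive if $\phi(0)\in Z_i$ and zero otherwise. A non-curvilinear ideal $I\in\mathcal B_n$ near $\phi(0)$ contains elements $g_1,g_2$ near $vw$ and $v^j+w^{j'}$. The curve $g_1=0$ has a node at the origin, and $g_2$ vanishes on its branches to orders at most $j$ and $j'$. Since $I$ has colength $n$, these orders are exactly $j$ and $j'$, and $I=(g_1,g_2)$ in the local ring. So $I$ has the same Hilbert function as $\phi(0)$. It follows that $N_i=0$ for $i\neq1,j$.

By conservation of number \cite[Chapters 10--11]{Ful98}, we conclude that $N_1+M_{a,j}N_j$ is the number of points of $\phi^{-1}(B_a(\xi))$ that tend to $0$ with $\xi$, counted with multiplicity.

\textbf{Computation of $M_{a,j}$.} At such a point, the scheme \eqref{eq:family} has length $a$ at a point $(v_1,w_1)$ and length $n-a$ at a point $(v_2,w_2)$. Their difference is $(\xi,2\xi)$, and they determine the translation. If $\epsilon=0$, the two points must be $(\pm\xi,0)$ and $(0,\mp2\xi)$. Then $|\xi|^j=|b_0|=|2\xi|^{j'}$, which is impossible for small $\xi\neq0$.

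So $\epsilon\neq0$, and we can pull back the equations \eqref{eq:chart}. They determine the $b_i$ and leave the equations
\[
v_1w_1=v_2w_2=\epsilon,\qquad \epsilon^{j'}=(-1)^nv_1^av_2^{n-a}.
\]
The first two give $w_1=-2v_2$, $w_2=-2v_1$ and $\epsilon=-2v_1v_2$. The intersection is therefore the scheme
\[
v_1-v_2=\xi,\qquad v_1^{a-j'}v_2^{j-a}=(-1)^j2^{j'},\qquad v_1v_2\neq0.
\]
Since $B_a(\xi)\cap U$ is smooth, the intersection multiplicities are the lengths of this scheme. We need the solutions for which $v_1,v_2\to0$.

If $j\leq a\leq j'$, there are none. If $a<j$, their number is the intersection multiplicity at the origin of the line $v_1=v_2$ with the curve $v_2^{j-a}=(-1)^j2^{j'}v_1^{j'-a}$, which is $j-a$. If $a>j'$, it is $a-j'$ in the same way. Thus
\[
N_1+M_{a,j}N_j=(j-a)_++(a-j')_+ .
\]
The case $a=j$ gives $N_1=0$, and then the case $a=j-1$ gives $N_j=1$. This proves \eqref{eq:mult}.
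\end{proof}

\subsection{Insertion of further cycles and strict convexity}
In \cite{YZ26} the remaining entries are inserted by differentiating a shifted tau function. Here the corresponding operation is multiplication by $p_m$, and we must check that it preserves effectivity.

Let $\mathcal N_n\subset\mathcal A_n$ be the closed set of non-curvilinear schemes. The general member of each $Y_\lambda$ is curvilinear, so $\dim\mathcal N_n\leq n-1$.

\begin{lemma}\label{lem:insert}
If $V$ is an effective $(n-1)$-cycle on $\mathcal N_n$, then $p_m\ch V=\ch V^+$ for an effective $(n+m-1)$-cycle $V^+$ on $\mathcal N_{n+m}$.
\end{lemma}
\begin{proof}
We may assume that $V$ is irreducible. Since $\mathcal H_n$ is smooth, the class $[Q_0]\cdot\pr_1^*[V]$ has a refinement supported on $Q_0\cap\pr_1^{-1}(V)$ \cite[Chapter 8]{Ful98}. A scheme that contains a non-curvilinear scheme is non-curvilinear. So the push-forward $V^+$ of this refinement is an equivariant class of dimension $n+m-1$ on $\mathcal N_{n+m}$. In this top dimension, the equivariant and the ordinary Chow groups are both freely generated by components. We may therefore compute $V^+$ non-equivariantly.

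Consider the refined class $[Q]\cdot\pr_1^*[V]$ on $Q\cap\pr_1^{-1}(V)$. Where $y(P)\neq0$, the point $P$ lies off the schemes in $V$, so $Q$ is locally a product over $\mathcal H_n$. There the class is the fundamental class of a variety $X$. Hence it equals $[\overline X]+\beta$, with $\beta$ supported on $y(P)=0$. Intersection with the principal divisor $y(P)=0$ commutes with refined pull-back and annihilates $\beta$. Thus $V^+$ is the push-forward of the divisor of $y(P)$ on $\overline X$, and it is effective. Theorem~\ref{thm:NV} gives $\ch V^+=p_m\ch V$.
\end{proof}

\begin{proposition}\label{prop:K}
Let $a,b\geq2$ and $a+b+|\nu|=n$. For $k\geq n-2$ we have $W_{k,z}(K_{a,b}p_\nu)\geq0$, with strict inequality if $z\geq0$.
\end{proposition}
\begin{proof}
Translate the cycle of Proposition~\ref{prop:two} along $\Sigma$. This raises its dimension by one and does not change $\ch$. By Lemma~\ref{lem:insert}, the function $f=K_{a,b}p_\nu\neq0$ is then represented by an effective $(n-1)$-cycle on $\mathcal N_n$. Its components are components of $\mathcal N_n$, so they are invariant under translation along $\Sigma$. We apply \eqref{eq:cut} to the sum of the $x$-coordinates. This gives $f=\ch V$ for a nonzero effective $(n-2)$-cycle $V$. The weak inequality follows from \eqref{eq:DH} and Proposition~\ref{prop:DH}.

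The exponential sum $L_t(f)$ is positive for $t>0$. It vanishes at $t=0$, because $p_1^n$ does not occur in $f$. It is even or odd, because the three power sums in $f$ have the same length. So its largest exponent is positive, and $\rho_V$ is not identically zero on $(0,\infty)$. This gives strictness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The three partitions have the same length, so the same case of \eqref{eq:PW} applies to them. The second difference is obtained by replacing $p_\mu$ with $K_{a,b}p_\nu$. In the second case, $P_k(a,b,\nu)>0$ forces $A>0$. In both cases the result is positive by Proposition~\ref{prop:K}.
\end{proof}

\section{Strict Schur-convexity and least likely permutations}\label{sec:schur}
In this section, we derive Theorem~\ref{thm:bound} from convexity by the transfer argument of \cite[\S4]{YZ26}. A \emph{transfer} replaces two parts $(a,b)$ with $b\geq a+2$ by $(a+1,b-1)$. If $\mu\triangleright\mu'$ and the two partitions have the same length, then a finite sequence of transfers leads from $\mu$ to $\mu'$ \cite[\S I.1]{Mac95}.

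\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $k\geq n-1$. Then $P_k$ is positive on all partitions of a given length, or zero on all of them. In the former case, the function $a\mapsto P_k(a,m-a,\nu)$ is strictly convex on $1\leq a\leq m-1$ and symmetric about $m/2$. So every transfer strictly lowers $P_k$. This is strict Schur-convexity.

Suppose that $\mu'$ is obtained by merging parts of $\mu$, and that $l(\mu')\equiv l(\mu)\bmod2$. Then $P_k(\mu)\geq P_k(\mu')$ by \eqref{eq:pm}, \eqref{eq:PW} and Corollary~\ref{cor:m}. We merge down to one or two parts, and in the latter case we apply transfers. This gives \eqref{eq:bound}. If $k=n-2$ and $l(\mu)$ is even, the first case of \eqref{eq:PW} applies, and the argument still works by Corollary~\ref{cor:m} and Proposition~\ref{prop:K}. In all remaining cases the right side of \eqref{eq:bound} is zero.

Now let $\alpha\geq1/2$. Then $A\geq C$ and $W_{k,-A}=0$. For $k\geq n-1$ we obtain
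\[
(A+C)^k\big(P_k(\mu)-P_k(n)\big)=W_{k,A}(p_\mu-p_n)\geq0,
\]
and for smaller $k$ we have $P_k(n)=0$. Finally, $p_n=\sum_j(-1)^js_{(n-j,1^j)}$. The hook $(n-j,1^j)$ has dimension $\binom{n-1}j$ and content sum $C-nj$. Substitution into \eqref{eq:frob} gives \eqref{eq:sep}.
\end{proof}

\begin{remark}\label{rem:sign}
Let $\mu=(\lceil n/2\rceil,\lfloor n/2\rfloor)$. The function $p_\mu-p_n=\tm_\mu$ involves only $s_\lambda$ with $c(\lambda)\leq c(\mu)<C/2$, and the coefficient of $s_{(1^n)}$ is $2(-1)^n$. If $\alpha\leq1/5$, then $A\leq C/4$, and this term dominates in \eqref{eq:frob} as $k\to\infty$. Hence $P_k(\mu)<P_k(n)$ for all large $k$ with $n+k$ odd.
\end{remark}

\section{Strict monotonicity in the cycle lexicographic order}\label{sec:lex}
In this section, we take $\alpha=0$ and prove Theorem~\ref{thm:lex}. We abbreviate
\[
W=W_{k,0},\qquad G(\lambda)=W(\tm_\lambda)\geq0,\qquad s=2k/n.
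\]
By \eqref{eq:PW}, $P_k(\mu)=2C^{-k}W(p_\mu)$ whenever $\mu$ has sign $(-1)^k$. Throughout, $n$ is large and $s\geq\log n$. We fix a constant $0<\eta<1/100$. The estimates may depend on $\eta$, but they are uniform in $k$ and in the partitions.

\subsection{The upper bound}
We need two inequalities, which are proved in \S\ref{sec:ineq}. The first measures the gain from moving one unit to the largest part. In it, a zero part is omitted.

\begin{proposition}\label{prop:transfer}
Let $(b,a+1,\gamma)$ be a partition of $n$ with largest part $b\geq n/20$. Let $0\leq a\leq\theta b$ with $\theta\leq3/4$, and put $\delta=e^{-(1-\theta-2\eta)s}$. Then
\begin{equation}\label{eq:transfer}
G(b,a+1,\gamma)\leq G(b+1,a,\gamma)\cdot\begin{cases}\delta,&a\geq1,\\ n\delta,&a=0.\end{cases}
\end{equation}
\end{proposition}

The second shows that the relevant set partitions have a dominant block. Given $1\leq i\leq n/3$, put $\theta_i=i/(n-i)+\eta$. We call a type $\lambda_1\geq\lambda_2\geq\cdots$ \emph{good} if $\lambda_1\geq n/20$ and $\lambda_2\leq\theta_i\lambda_1$, and \emph{bad} otherwise.

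\begin{proposition}\label{prop:tail}
Summing over the set partitions $\pi$ of $\{1,\dots,n\}$ of bad type, we have
\begin{equation}\label{eq:tail}
\sum_\pi G(\lambda(\pi))=o\big(G(n-i,i)\big).
\end{equation}
\end{proposition}

These imply the upper bound in Theorem~\ref{thm:lex}, in the following form.

\begin{theorem}
Fix $\kappa>1$. If $n$ is large and $s\geq\kappa\log n$, then $\mu\succ\mu'$ implies $W(p_\mu)>W(p_{\mu'})$.
\end{theorem}
\begin{proof}
Choose $\eta$ with $\kappa(1-5\eta)>1$. Let $i$ be the smallest integer whose multiplicities in $\mu$ and $\mu'$ differ. Write $\mu'=(\nu,\omega)$, where $\omega$ consists of the parts larger than $i$, and put $m=|\omega|>i$. The partition $(\nu,i,m-i)$ is obtained by merging parts of $\mu$, so $W(p_\mu)\geq W(p_\nu p_ip_{m-i})$. We compare with the auxiliary partition $(\nu,m)$ and set
\[
\Delta'=W(p_\nu p_ip_{m-i})-W(p_\nu p_m),\qquad\Delta=W(p_\nu p_\omega)-W(p_\nu p_m).
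\]
It is enough to show that $\Delta<\Delta'$.

Give a set partition $\pi$ the weight $G(\lambda(\pi))$. By \eqref{eq:pm}, $\Delta'$ is the total weight of the set partitions of the parts of $(\nu,i,m-i)$ that separate the last two parts. In particular, $\Delta'\geq G(n-i,i)>0$. Likewise, $\Delta$ is the total weight of the set partitions of the parts of $\mu'$ in which the parts of $\omega$ are not all in one block.

If $l(\omega)=1$, then $\Delta=0$. If $l(\omega)=2$, then $\omega$ is obtained from $(i,m-i)$ by transfers, and $\Delta<\Delta'$ follows from the strict convexity in Proposition~\ref{prop:K}.

Suppose that $l(\omega)\geq3$, so that $i<n/3$. By \eqref{eq:tail}, the bad types contribute $o(\Delta')$ to $\Delta$. Let $\pi$ be a set partition of good type that contributes to $\Delta$. Let $\omega_{j_0}$ be the first part of $\omega$ outside its largest block. Delete all parts of $\omega$, put a part $m-i$ in the largest block, and put a part $i$ in the block that contained $\omega_{j_0}$. The resulting set partition $\pi'$ contributes to $\Delta'$.

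The type of $\pi'$ arises from that of $\pi$ by moving units to the largest block. Inequality \eqref{eq:transfer} with $\theta=\theta_i$ applies to each move. So the ratio of the weight of $\pi$ to that of $\pi'$ is at most the product of the following factors:
\begin{itemize}
\item $\delta$ for the part $\omega_{j_0}$;
\item $\delta^{i+1}$ for each other part of $\omega$ outside the largest block;
\item $n$ for each block that disappears.
\end{itemize}
To recover $\pi$ from $\pi'$, we choose $j_0$ and place the other parts of $\omega$ in turn. Each goes to the largest block, to one of at most $n$ other blocks, or to a new block. Therefore
\[
\Delta\leq\Big(l(\omega)\,\delta\,(1+2n\delta^{i+1})^{l(\omega)}+o(1)\Big)\Delta'.
\]
If $i\leq\eta n$, then $\theta_i\leq3\eta$, so $\delta=o(1/n)$, while $l(\omega)\leq n$. If $i>\eta n$, then $l(\omega)\leq1/\eta$ and $\delta\leq n^{-1/3}$. In both cases $\Delta=o(\Delta')$.
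\end{proof}

\subsection{Estimates in continuous time}
In this subsection, we estimate $F_t(\lambda)=L_t(\tm_\lambda)$ and compare it with $G(\lambda)$. The first lemma uses the Gaussian ensemble with equispaced external source; see \cite{CW14}.

\begin{lemma}\label{lem:moment}
For $t>0$ there are positive measures $\sigma_M$ on $(0,\infty)^M$ such that $L_t(f)=\lim_{M\to\infty}\int f\dd\sigma_M$ for every $f$ of degree $n$.
\end{lemma}
\begin{proof}
Give $X\in\mathbb R^M$ the density proportional to
\[
e^{-|X|^2/2t}\prod_{i<j}(X_i-X_j)(e^{X_i}-e^{X_j})\geq0.
\]
The Vandermonde polynomial is harmonic, so its Gaussian average is its value at the mean. The bialternant formula therefore gives
\[
\mathbb E\,s_\lambda(e^{X_1},\dots,e^{X_M})=s_\lambda(1^M)\,e^{tc(\lambda)+tn(M-1/2)}.
\]
It remains to use $s_\lambda(1^M)\sim M^n/H(\lambda)$.
\end{proof}

Define $\Omega s_\lambda=c(\lambda)s_\lambda$. The action of this Laplace--Beltrami operator on monomial functions is classical \cite[\S VI.4, Example 3]{Mac95}. In dual form, with the parts in decreasing order, it is
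\[
\Omega h_\mu=c(\mu)h_\mu+\sum_{i<j}\sum_{d=1}^{\mu_j}(\mu_i-\mu_j+2d)\,h_{(\dots,\mu_i+d,\dots,\mu_j-d,\dots)}.
\]
The coefficients on the right add up to $C$. Also $\sum_\lambda L_t(m_\lambda)h_\lambda=e^{t\Omega}h_1^n/n!$. Hence
\begin{equation}\label{eq:chain}
q_t(\lambda)=n!\,e^{-Ct}L_t(m_\lambda)
\end{equation}
is the law at time $t$ of a Markov chain started at $(1^n)$. In this chain, each pair of parts $b\geq a$ becomes $(b+d,a-d)$ at rate $b-a+2d$, for $1\leq d\leq a$. An evolving partition is used in a similar spirit in \cite{Whi19}. The total rate out of $\lambda$ is $C-c(\lambda)\leq2C$. So $e^{-tc(\lambda)}F_t(\lambda)$ is nondecreasing in $t$, and $e^{Ct}F_t(\lambda)$ has nonnegative Taylor coefficients.

\begin{lemma}\label{lem:crude}
For $t\geq1/n$, we have
\[
e^{-n}\leq n^{n-l(\lambda)}e^{-tc(\lambda)}F_t(\lambda)\leq(15nt)^n .
\]
\end{lemma}
\begin{proof}
The middle expression is nondecreasing in $t$. After division by $t^n$ it is nonincreasing, by \eqref{eq:DH} for $Y_\lambda$. So we may take $t=1/n$. Put $l=l(\lambda)$.

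By \eqref{eq:pm}, $F_t(\lambda)$ and $L_t(p_\lambda)$ have the same lowest term. By D\'enes' count of minimal factorizations \cite{Den59}, it is $t^{n-l}\prod_i\lambda_i^{\lambda_i-1}/\lambda_i!\geq t^{n-l}$. Hence $F_t(\lambda)\geq e^{-Ct}t^{n-l}$.

The conjugacy class of type $\lambda$ has at least $n!/(2^nn^l)$ elements. Hence
\[
F_t(\lambda)\leq L_t(p_\lambda)\leq e^{Ct}2^nn^l/n!.
\]
Now use $|c(\lambda)|\leq C$, $2Ct\leq n$, $n!\geq(n/e)^n$ and $2e^2<15$.
\end{proof}

\begin{lemma}\label{lem:depois}
Put $R=k-n$ and $\Gamma=(k!/R!)(R/e)^R$. Then $G(\lambda)\leq\Gamma t^{-k}F_t(\lambda)$ for all $t>0$. If $c(\lambda)>0$, there is a $t\in[R/c(\lambda),k/c(\lambda)]$ such that
\[
G(\lambda)\geq\tfrac16\,\Gamma t^{-k}F_t(\lambda).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:DH}, for a positive multiple $\rho$ of $\rho_{Y_\lambda}$ we have
\[
G(\lambda)=\frac{k!}{R!}\int r_+^R\rho(r)\dd r,\qquad F_t(\lambda)=t^n\int e^{tr}\rho(r)\dd r.
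\]
The upper bound follows from $r_+^R\leq(R/et)^Re^{tr}$.

For the lower bound, let $r_0\in(0,c(\lambda))$ maximize $r_+^R\rho(r)$, and put $t=R/r_0$. Then $\rho'(r_0)=-t\rho(r_0)$. The concavity in Proposition~\ref{prop:DH} gives
\begin{equation}\label{eq:tangent}
\rho(r_0+v/t)\leq\rho(r_0)\Big(1-\frac v{n-1}\Big)_+^{n-1}.
\end{equation}
Since $\rho$ is positive just below $c(\lambda)$, we get $t(c(\lambda)-r_0)\leq n-1$. So $t$ lies in the stated interval.

The function $g(v)=e^v\rho(r_0+v/t)/\rho(r_0)$ is log-concave, and $g(0)=1$. Put $v_0=2\sqrt n$. By \eqref{eq:tangent}, $g(\pm v_0)\leq e^{-2}+o(1)\leq1/2$. Thus $g(\pm(v+v_0))\leq g(\pm v)/2$ for $v\geq0$, and at least half of $\int g$ comes from $|v|\leq v_0$. On this interval $(1+v/R)^R\geq e^{v-1}$, because $R\geq4n$. This proves the lower bound with the constant $1/(2e)>1/6$.
\end{proof}

\subsection{Proof of inequalities \eqref{eq:transfer} and \eqref{eq:tail}}\label{sec:ineq}
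\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Put $B=b+1$, $\lambda=(B,a,\gamma)$ and $d=\lfloor\eta B\rfloor$. If $c(\lambda)\leq0$, both sides of \eqref{eq:transfer} vanish. Otherwise we take $t$ from Lemma~\ref{lem:depois} for $\lambda$. Then
\[
\frac{G(b,a+1,\gamma)}{G(\lambda)}\leq6\,\frac{F_t(b,a+1,\gamma)}{F_t(\lambda)}.
\]
Since $c(\lambda)\leq nB/2$, we have $tB\geq s-2$.

Suppose that $a\geq1$. We obtain $\tm_{(b,a+1,\gamma)}$ from $\tm_\lambda$ by multiplying each term $x_i^Bx_j^a\cdots$ by $x_j/x_i$. Lemma~\ref{lem:moment} and H\"older's inequality give
\[
\left(\frac{F_t(b,a+1,\gamma)}{F_t(\lambda)}\right)^d\leq\frac{F_t(B-d,a+d,\gamma)}{F_t(\lambda)}\leq e^{-td(B-a-d)}(15ent)^n.
\]
The last step uses Lemma~\ref{lem:crude} and \eqref{eq:content}.

Suppose that $a=0$. The multiplier is now $\sum_jx_j/x_i$, with $j$ running over the unused indices. We expand its $d$-th power over the set partitions $\pi$ of $\{1,\dots,d\}$, and write $|\pi|$ for the number of blocks. This gives
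\[
\left(\frac{F_t(b,1,\gamma)}{F_t(\lambda)}\right)^d\leq\sum_\pi\frac{F_t(B-d,\lambda(\pi),\gamma)}{F_t(\lambda)}\leq e^{-td(B-d)}(15ent)^n\sum_\pi n^{|\pi|}.
\]
The last sum is at most $(2n)^d$.

We have $n\leq20B$ and $n/d\leq21/\eta$. So, apart from a factor $n$ when $a=0$, the ratio $G(b,a+1,\gamma)/G(\lambda)$ is at most
\[
12\,e^{-(1-\theta-\eta)tB}(820\,tB)^{21/\eta}.
\]
Since $tB\geq s-2\geq\log n-2$, this is at most $\delta$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
The function $\varphi(\theta)=(1+\theta^2)/(1+\theta)^2$ is strictly decreasing on $[0,1]$. Put $\tau=\varphi(i/(n-i))\geq5/9$. Then $c(n-i,i)=\tau n^2/2+O(n)$. We have $t^{-k}e^{tc}\geq(ec/k)^k$ for all $t,c>0$. So Lemmas~\ref{lem:crude} and~\ref{lem:depois} give
\[
G(n-i,i)\geq\Gamma\,n^{-n}\Big(\frac{e\tau n^2}{2k}\Big)^ke^{-o(k)}.
\]
For a type $\lambda$, put $x_j=\lambda_j/n$ and $\sigma=\max(\sum_jx_j^2,1/20)$. Then $c(\lambda)\leq\sigma n^2/2$. The same lemmas at $t=s/(\sigma n)$ give
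\[
G(\lambda)\leq\Gamma\,n^{l(\lambda)-n}\Big(\frac{e\sigma n^2}{2k}\Big)^ke^{o(k)}.
\]

Call a block \emph{large} if its size is at least $n/\log n$, and let $\beta n$ be the total size of the large blocks. A set partition of type $\lambda$ is determined by the following data: its large blocks, a leader in each small block, and the leader of each other element of a small block. There are at most $\log n$ large blocks. So the number of such set partitions is at most
\[
(1+\log n)^n\,2^n\,n^{(1-\beta)n-l(\lambda)+\log n}.
\]
Since $n\log n\leq2k$, their total weight divided by $G(n-i,i)$ is at most
\[
\big(e^{2(1-\beta)}\sigma/\tau\big)^ke^{o(k)}.
\]
There are at most $2^n$ types. It remains to bound $e^{2(1-\beta)}\sigma/\tau$ by a constant less than $1$ when $\lambda$ is bad.

If $\sigma=1/20$, this quantity is at most $9e^2/100<1$. Otherwise $x_1\geq\sigma>1/20$, so $x_2>\theta_ix_1$, and the first two blocks are large. Put $r=\beta-x_1-x_2$. Then
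\[
\sigma\leq x_1^2+x_2^2+rx_2+\frac1{\log n}\leq\varphi(x_2/x_1)\beta^2+\frac1{\log n}.
\]
Since $\beta e^{1-\beta}\leq1$, we obtain $e^{2(1-\beta)}\sigma\leq\varphi(\theta_i)+o(1)$. The ratio $\varphi(\theta_i)/\tau$ is bounded by a constant less than $1$, uniformly in $i\leq n/3$.
\end{proof}

\subsection{The lower bound}
The following proposition completes the proof of Theorem~\ref{thm:lex}.

\begin{proposition}
Let $M$ be a sufficiently large constant. Let $k\equiv n\bmod2$, with
\[
s=\log n+\log\log n-M+o(1),
\]
and let $j$ be odd with $n/5\leq j\leq n/4$. For large $n$, the types $(n-1,1)\succ(n-2j,2^j)$ both have sign $(-1)^k$, and
\[
P_k(n-1,1)<P_k(n-2j,2^j).
\]
\end{proposition}
\begin{proof}
Both types have an even number of parts, so they have sign $(-1)^n$. By \eqref{eq:pm},
\[
W(p_{n-1}p_1)=G(n)+G(n-1,1),\qquad W(p_{n-2j}p_2^j)\geq G(n)+jG(n-2,2).
\]
Take $t$ from Lemma~\ref{lem:depois} for $\lambda=(n-2,2)$. Then $s-3\leq nt\leq s+1$. In the notation \eqref{eq:chain},
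\[
\frac{G(n-2,2)}{G(n-1,1)}\geq\frac{q_t(n-2,2)}{6\,q_t(n-1,1)}.
\]

In the chain, two parts merge at a rate equal to their sum. So when the total size is $m$ and there are $l$ parts, the number of parts drops at rate $m(l-1)$. Thus $l-1$ evolves as the number of survivors among $m-1$ independent exponential lifetimes of rate $m$. In particular,
\[
q_t(n-1,1)\leq ne^{-nt}.
\]

Next, fix two of the initial parts. Consider the event that by time $t$ they have merged with each other, neither they nor their union have interacted with any other part, and the other parts have merged into one. Two parts $b\geq a$ interact at total rate $a(b+1)$. So the forbidden interactions have total rate at most $2(n-2+l_v)$ at time $v$, where $l_v$ is the number of other parts. Conditionally on $l_t=1$, the integral $\int_0^t(l_v-1)\dd v$ is a sum of $n-3$ truncated lifetimes, and its mean is at most $1$. The events are disjoint for different pairs. Jensen's inequality therefore gives
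\[
q_t(n-2,2)\geq\binom n2(1-e^{-2t})\,e^{-2(n-1)t-2}\big(1-e^{-(n-2)t}\big)^{n-3}.
\]
The last factor tends to $1$. So, for absolute constants $c_1,c_2>0$ and large $n$,
\[
\frac{jG(n-2,2)}{G(n-1,1)}\geq c_1n^2te^{-nt}\geq c_2e^M.
\]
This exceeds $1$ when $M$ is large enough.
\end{proof}

\end{document}
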